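\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\w}{\mathbf w}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf The spectral radius of non-Hermitian Gaussian matrices with long-range correlations: from deterministic to random limits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
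\end{center}

{\small\noindent{\bf Abstract.}
We determine the asymptotic spectral radius of an $N\times N$ block of a real stationary Gaussian field on $\Z^2$, divided by $\sqrt N$. If the covariance is square summable and the spectral density is bounded below, the spectral radius has an explicit deterministic limit. If correlations decay like the power $-\alpha$ of the distance, with $\alpha<1$, it is of order $N^{(1-\alpha)/2}$, as conjectured by Marquis, and we find its limit in law. At the critical exponent $\alpha=1$, where simulations had suggested a growth like $\sqrt{\log N}$, we prove that it converges without rescaling to a non-degenerate random variable, although the operator norm diverges. In the last two cases the whole process of outlying eigenvalues converges. The main tool is a dimension-free resolvent bound, obtained by stopping the Neumann series separately at each frequency scale.

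\medskip\noindent{\bf Key words:} Long-range dependence; Non-central limit theorems; Non-Hermitian random matrices; Outliers; Spectral radius.

\medskip\noindent{\bf 2020 Mathematics Subject Classification:} 60B20; 60F05; 60G15; 60G60.}

\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

The spectral radius of a large normalized matrix with centered i.i.d.\ entries is asymptotically deterministic, and this persists under rapidly decaying correlations \cite{AK}. Our purpose is to find how slow the decay can be, and what happens at the threshold and beyond it. These questions were raised, and studied numerically, by Marquis \cite{Mar}.

Let $\{Y_{ij}:i,j\in\Z\}$ be a real centered stationary Gaussian field with spectral density $f$. Thus, with $\T=[-1/2,1/2)$,
\[
R(a,b):=E[Y_{i+a,j+b}Y_{ij}]=\iint_{\T^2}e^{2\pi\ii(ax-by)}f(x,y)\,dx\,dy .
\]
We write $\rho(\cdot)$ for the spectral radius, and set
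\[
X_N=N^{-1/2}(Y_{ij})_{1\le i,j\le N}.
\]
We assume that, for some $\alpha\in(0,1]$ and $c\ge0$,
\begin{equation}\label{H}
f(\xi)=\big(c+\theta(\xi)\big)|\xi|^{\alpha-2}+g(\xi),\qquad \xi=(x,y)\in\T^2,
\end{equation}
where $g\in L^2(\T^2)$, and $\theta$ is bounded and tends to $0$ at the origin. Every square-summable covariance satisfies (\ref{H}) with $\alpha=1$ and $c=0$. Every covariance that differs from a positive multiple of $(a^2+b^2)^{-\alpha/2}$ by a square-summable array satisfies it with $c>0$. For lower bounds we also use the condition
\begin{equation}\label{flat}
f\ge f_0\quad\text{for some constant }f_0>0 .
\end{equation}
When $\alpha=1$, the kernel $f$ defines a bounded operator $K$ on $L^2(\T)$, unitarily equivalent to the infinite matrix $(R(a,b))_{a,b\in\Z}$. We put
\[
r=\rho(K),\qquad r_c=c\,\Gamma(1/4)^2/\sqrt\pi .
\]
One always has $r\ge r_c$ (Lemma \ref{L:K}).

\begin{thm}\label{Main}
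There are random variables $\Lambda_{\alpha,c}$, $0<\alpha\le1$, $c>0$, with values in $(0,\infty)$ and unbounded support, such that the following holds as $N\to\infty$.
\begin{itemize}
\item[\rm(i)] If $\sum_{a,b}R(a,b)^2<\infty$ and (\ref{flat}) holds, then $\rho(X_N)\to\sqrt r$ in probability.
\item[\rm(ii)] If (\ref{H}) holds with $\alpha=1$, $c>0$, and (\ref{flat}) holds, then
\[
\rho(X_N)\overset{\rm Law}{\longrightarrow}\max\big(\sqrt r,\Lambda_{1,c}\big).
\]
\item[\rm(iii)] If (\ref{H}) holds with $\alpha<1$, $c>0$, then
\[
N^{-(1-\alpha)/2}\rho(X_N)\overset{\rm Law}{\longrightarrow}\Lambda_{\alpha,c}.
\]
\end{itemize}
In each case the expectations converge to the expectation of the limit, which is finite.
\end{thm}

To describe $\Lambda_{\alpha,c}$, let $\Phi_L$ be the real centered stationary Gaussian field on $\R^2$ with spectral density $c|\xi|^{\alpha-2}\1_{|\xi|\le L}$, and let $\mathcal X_L$ be the operator with kernel $\Phi_L$ on $L^2[0,1]$. For a compact operator $A$, put $\cZ(A)=\sum_\lambda\delta_{1/\lambda}$, summing over the non-zero eigenvalues with algebraic multiplicity. Point measures carry the vague topology. Set
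\[
\widetilde X_N=N^{-(1-\alpha)/2}X_N,\qquad
(\D,\D_*)=\begin{cases}(\C,\C)&\text{if }\alpha<1,\\
\big(\{|z|<r^{-1/2}\},\{|z|<r_c^{-1/2}\}\big)&\text{if }\alpha=1.\end{cases}
\]

\begin{thm}\label{Out}
Assume (\ref{H}) with $c>0$. As $L\to\infty$, $\cZ(\mathcal X_L)$ converges in law on $\D_*$ to a point process $\cZ_{\alpha,c}$ with no point at the origin. As $N\to\infty$, $\cZ(\widetilde X_N)$ converges in law on $\D$ to $\cZ_{\alpha,c}$.
\end{thm}

We define $1/\Lambda_{\alpha,c}$ as the radius of the largest centered open disk in $\D_*$ that contains no point of $\cZ_{\alpha,c}$.

\begin{rem}
\begin{enumerate}
\item At $\alpha=1$, the radius $\sqrt r$ depends on the whole covariance. The limiting eigenvalues beyond that radius depend only on $c$.
\item Condition (\ref{flat}) serves only to prove $\rho(X_N)\ge\sqrt r-o(1)$. Without it, (i) and (ii) hold for $\max(\rho(X_N),\sqrt r)$.
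\item By (ii) and (iii), square summability in (i) cannot be replaced by membership in weak $\ell^2$, or in any $\ell^p$ with $p>2$.
\item We treat Gaussian entries only, and we have no closed formula for the law of $\Lambda_{\alpha,c}$.
\end{enumerate}
\end{rem}

\subsection{Discussion}

{\bf 1.} For i.i.d.\ entries of variance one, the bound $\rho(X_N)\le1+o(1)$ was obtained by Geman \cite{Gem} and by Bai and Yin \cite{BY} from norms of powers. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} reduced the hypothesis to a second moment, under which the norm may diverge. Independent entries with a variance profile are treated in \cite{AEK,Han,HL}. Theorem \ref{Main}(i) is similar to \cite{BCG} in that it does not require a bounded norm. For instance, $R(a,b)=\1_{a=0}(1+|b|)^{-2/3}$ is square summable and gives $E\|X_N\|^2\gtrsim N^{1/3}$.

\medskip\noindent{\bf 2.} The closest rigorous work is that of Alt and Kr\"uger \cite{AK}. For correlated matrices $X$ they prove a local circular law, and show that the eigenvalues are asymptotically confined to the disk whose squared radius is the spectral radius of the map $B\mapsto E[XBX^*]$. They need neither stationarity nor Gaussianity, and (\ref{flat}) is a form of their flatness condition. Their main results assume decay faster than any power, relaxed in the Gaussian case to the exponent $2$ \cite[Section 2.3]{AK}. For stationary Gaussian fields, Theorem \ref{Main} shows that the true threshold is the exponent $1$, and that outliers appear at the threshold. Under a pointwise bound with exponent larger than $1$, the upper bound in (i) could presumably also be extracted from the norm estimates of \cite{BBH}.

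\medskip\noindent{\bf 3.} Marquis \cite{Mar} simulated matrices with correlations of exponent $\alpha\in(0,2)$. He observed a finite effective radius for $\alpha>1$ and conjectured the growth exponent $(1-\alpha)/2$ for $\alpha<1$. Theorem \ref{Main} proves both predictions. For $\alpha=1$ he reported a mean spectral radius of order $\sqrt{\log N}$, whereas we show that the mean converges. The periodic boundary conditions of the simulations do not restore the growth (Remark \ref{R:per}).

\medskip\noindent{\bf 4.} For Hermitian matrices built from stationary fields, it is well known that the spectral density acts as a variance profile in Fourier space; see \cite{AjEK,CHS}. Norms under summable correlations are studied in \cite{Rek}, and long-range correlations in the physics paper \cite{SM}. The rescaling of the spectral density that leads to $\Phi_L$ is that of Dobrushin and Major \cite{DM}.

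\medskip\noindent{\bf 5.} Several ingredients of our proofs have precedents.
\begin{itemize}
\item[-] Outliers are zeros of a ratio of determinants, as in Tao \cite{Tao}. We obtain their limit from tightness and convergence of Taylor coefficients, as in \cite{BZ,BCG}.
\item[-] Collapsing ladders in a Wick expansion, and stopping an expansion according to its history, are familiar from Erd\H os, Salmhofer and Yau \cite{ESY}.
\item[-] The lower bound uses successive Gaussian conditioning, as in Bolthausen \cite{Bol}, and an elementary form of Kane's comparison between a polynomial and its gradient \cite{Kane}.
\end{itemize}

\subsection{Proof of Theorem \ref{Main}: the strategy}

The main difficulty lies in the critical case. For $R(a,b)=(1+a^2+b^2)^{-1/2}$, applying $X_N$ to a constant vector gives $E\|X_N\|^2\ge(2+o(1))\log N$. Moreover ${\rm Var}(\Tr X_N)\sim\sqrt2\log N$, so the polynomials $\det(I-zX_N)$ are not tight. The proof has three parts.

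\medskip\noindent{\bf I.} We write $\widetilde X_N=Z+H$, where the independent matrices $Z$ and $H$ carry the frequencies $|\xi|\le M/N$ and $|\xi|>M/N$. For large $M$ we show that, with probability close to one uniformly in $N$, the resolvent $(I-zH)^{-1}$ exists on a given compact subset of $\D$ and is bounded there in a weighted norm.

\medskip\noindent{\bf II.} It follows that the ratios $\det(I-z\widetilde X_N)/\det(I-zH)$ are tight on that event. Their zeros are the reciprocals of the outliers, and this gives Theorem \ref{Out}.

\medskip\noindent{\bf III.} We bound $\|X_N^k\|$ from below by revealing the vectors $X_N^jv$ one at a time. Since $X_N^k$ is essentially the gradient of $\Tr X_N^{k+1}$, this gives $\rho(X_N)\ge\sqrt r-o(1)$.

\subsection{An application to power-law covariances}

For the covariance used in \cite{Mar}, the critical constant can be computed.

\begin{cor}\label{Cauchy}
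Let $R(a,b)=(1+a^2+b^2)^{-\alpha/2}$. Theorem \ref{Main}(i) applies if $\alpha>1$. If $\alpha\le1$, then $N^{-(1-\alpha)/2}\rho(X_N)$ converges in law to $\Lambda_{\alpha,c}$, with $c=\pi^{\alpha-1}\Gamma(1-\alpha/2)/\Gamma(\alpha/2)$, and the means converge. For $\alpha=1$,
\[
\sqrt r=\Gamma(1/4)\,\pi^{-1/4}=2.723\ldots,
\]
and the number of eigenvalues outside any larger centered disk is tight.
\end{cor}

Section \ref{S2} states the resolvent bound needed in Part I, and Section \ref{S3} proves it. Sections \ref{S4} and \ref{S5} carry out Parts II and III. Constants $C$ may change from line to line and never depend on $N$.

\section{Main tool: a dimension-free resolvent bound}\label{S2}

We measure frequencies in units of $1/N$, on the circle $\T_N=[-N/2,N/2)$. The unit vectors $u_x=N^{-1/2}(e^{2\pi\ii jx/N})_{j=1}^N$ satisfy $\int_{\T_N}u_xu_x^*\,dx=I$, and those with integer $x$ form an orthonormal basis. Kernels are identified with integral operators. Let $F$ be the operator with kernel $|u_x^*u_y|^2$. It is doubly stochastic, hence a contraction on each $L^p(\T_N)$.

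\begin{defi}[Profiles]
A {\sl profile} is an integrable function $S\ge0$ on $\T_N^2$ with $S(-\xi)=S(\xi)$. A real centered Gaussian matrix $X$ has profile $S$ if
\begin{equation}\label{cov}
E[X_{ij}X_{kl}]=\iint S(x,y)\,(u_xu_y^*)_{ij}\,(u_{-x}u_{-y}^*)_{kl}\,dx\,dy .
\end{equation}
For integers $0\le i\le N/2$, the $i$th {\sl cell} is $J_i=\{x\in\T_N:i\le|x|<i+1\}$. For a kernel $T\ge0$ put $[T]_{ij}=\iint_{J_i\times J_j}T$. Finally, set
\[
\omega_i=\|S\1_{J_i}\|_2+\|S^*\1_{J_i}\|_2,\qquad
\delta(S)=\sum_i\omega_i^{5/2}+\sum_{i,j}[S]_{ij}^{5/2}.
\]
\end{defi}

Profiles add when independent matrices are added. The profile of $\widetilde X_N$ is
\begin{equation}\label{SN}
S_N(\xi)=\big(c+\theta(\xi/N)\big)|\xi|^{\alpha-2}+N^{\alpha-1}g_N(\xi),\qquad g_N(\xi)=N^{-1}g(\xi/N).
\end{equation}
Note that $\|g_N\|_2=\|g\|_2$.

We next introduce weights. Write $u_x^{(n)}$ for the $n$th derivative in $x$, and $(e_m)$ for the canonical basis. Given positive numbers $\gamma=(\gamma_i)$, define $W_\gamma\ge0$ by
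\[
W_\gamma^2=\sum_i\gamma_i\sum_\pm\sum_{n\ge0}\frac1{n!}\,u_{\pm i}^{(n)}\big(u_{\pm i}^{(n)}\big)^* .
\]
This matrix is real and invertible. For $b\in\R^N$, put $\beta_i(b)=\sup_{x\in J_i}|u_x^*b|$.

\begin{lemma}\label{L:W}
With an absolute constant $C$,
\[
\Tr W_\gamma^2\le C\sum_i\gamma_i,\qquad \|\beta(b)\|_{2}\le C\|b\|,\qquad
\sum_m\beta_i(W_\gamma^{-1}e_m)^2\le C/\gamma_i .
\]
\end{lemma}

\begin{proof}
We have $u_x^{(n)}=D^nu_x$ for a diagonal matrix $D$ of norm $2\pi$, which gives the first bound. By Taylor's formula,
\[
\beta_i(b)\le\sum_\pm\sum_{n\ge0}\frac1{n!}\big|(u_{\pm i}^{(n)})^*b\big| .
\]
The other two bounds follow from Minkowski's inequality. For the second we use Bessel's inequality, and for the third the estimate $\|W_\gamma^{-1}u^{(n)}_{\pm i}\|^2\le n!/\gamma_i$.
\end{proof}

Let $V$ be the matrix $W_\gamma$ for $\gamma_i=(1+i)^{-2}$. Then
\begin{equation}\label{V}
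\Tr V^2\le C,\qquad \|V^{-1}u_x\|\le C(1+|x|).
\end{equation}

\begin{thm}\label{Key}
Fix $A,\sigma>0$ and $0<s<\sigma^{-1/2}$. Let $X$ have a profile $S$ such that, on $L^2(\T_N)$,
\begin{equation}\label{pow}
\|(FS)^k\|\le A\sigma^k\quad\text{for all }k\ge0 .
\end{equation}
With probability at least $1-C\delta(S)^{1/3}$, for every $|z|\le s$ the matrix $I-zX$ is invertible and
\[
\|V(I-zX)^{-1}V\|_{\HS}\le C_0 .
\]
Here $C$ depends only on $A,\sigma,s$, and $C_0$ is absolute.
\end{thm}

\begin{rem}\label{R:per}
The statement and its proof are unchanged if Lebesgue measure on $\T_N$ is replaced by counting measure on the integer points. This corresponds to periodic fields. If $S(j,k)\le C/(1+|j|+|k|)$, then $\|S\|$ and $\delta(S)$ are bounded. Applying the theorem to $X/t$ gives $P(\rho(X)>t)\le Ct^{-5/3}$, so the mean spectral radius is bounded in the critical periodic model too.
\end{rem}

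\section{The stopped expansion: combinatorial bounds on ladders and proof of Theorem \ref{Key}}\label{S3}

\subsection{Sketch of the proof}

The series $\sum z^kX^k$ diverges in mean square, because the number of Wick pairings grows factorially. The frequency scales of $X$ cannot all be truncated at the same order. A scale containing few frequencies tolerates only a few factors before this divergence sets in, while a scale containing many needs many factors to make the remainder small.

We therefore split $X$ into independent scales $X_\nu$, and stop expanding a product as soon as some $X_\nu$ has occurred $(\nu+1)^2$ times. Parallel pairings, or ladders, are summed by (\ref{pow}). A ladder ending at scale $\nu$ gains a factor $2^{-\nu/15}$. The stopping rule forces a pairing with many ladders to use high scales, and the resulting gain exceeds the number of pairings.

\subsection{Definitions}

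Let $X_\nu$ be finitely many independent matrices with profiles $S_\nu$. For a word $\w=\nu_1\cdots\nu_k$ write $|\w|=k$ and $X_\w=X_{\nu_1}\cdots X_{\nu_k}$. Fix $a,b\in\R^N$ and non-empty words $\w,\w'$ of lengths $k,k'$.

\medskip\noindent{\bf 1.} Number the positions of $\w$ by $1,\dots,k$ and those of $\w'$ by $k+2,\dots,k+k'+1$. Wick's formula expresses $E[(a^TX_\w b)(a^TX_{\w'}b)]$ as a sum over pairings of positions that carry equal letters. By (\ref{cov}), a pair $p<q$ with letter $\nu$ places $u_xu_y^*$ at $p$ and $u_{-x}u_{-y}^*$ at $q$, and is integrated against $S_\nu(x,y)$.

\medskip\noindent{\bf 2.} A {\sl ladder} is a maximal family of pairs $\{p+t,q+t\}$, $0\le t<l$. It occupies two intervals of positions, its {\sl rails}. Two successive pairs of a ladder, with variables $(x,y)$ and $(x',y')$, produce the factor $(u_y^*u_{x'})(u_{-y}^*u_{-x'})=F(y,x')$. Integrating out the inner variables of a ladder $\lambda$ with letters $\nu_1,\dots,\nu_l$ therefore leaves the non-negative kernel
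\[
T_\lambda=S_{\nu_1}FS_{\nu_2}\cdots FS_{\nu_l}.
\]
Its two variables are the {\sl entrance} and the {\sl exit} of $\lambda$.

\medskip\noindent{\bf 3.} The {\sl skeleton} of a pairing with $n$ ladders records how many of the $2n$ rails lie in $\w$, and how the rails are paired. There are at most $(2n)^{n+1}$ skeletons with $n$ ladders. The two words and the pairing are determined by the skeleton and the letters along each ladder.

\medskip\noindent{\bf 4.} The {\sl graph} of a skeleton has the $2n$ entrances and exits as nodes. Whenever a rail of $\lambda$ is followed in the same word by a rail of $\lambda'$, an edge joins the exit of $\lambda$ to the entrance of $\lambda'$. The first rail of each word puts a {\sl left mark} on the entrance of its ladder, and the last rail puts a {\sl right mark} on the exit of its ladder. Counting marks, each node has degree two. The graph thus consists of cycles and of two paths with marked ends. A path may be a single node.

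\medskip\noindent{\bf 5.} Put $d(m)=2/(1+|m|)$. For non-negative arrays $h_\lambda$ on $\Z^2$ and $\beta,\beta'$ on $\Z$, let $\Sigma(h;\beta,\beta')$ be the sum, over all integer labelings of the nodes, of the product of the following factors:
\begin{itemize}
\item[-] $h_\lambda(i,j)$ for each ladder, where $i,j$ label its entrance and exit;
\item[-] $d(i-j)$ for each edge with labels $i,j$;
\item[-] $\beta_i$ for each left mark, and $\beta'_i$ for each right mark, on a node labeled $i$.
\end{itemize}
If $x\in J_i$ and $y\in J_j$, the distance on $\T_N$ between $\pm x$ and $\pm y$ is at least $|i-j|-1$. The usual bound on the Dirichlet kernel gives $|u_{\pm y}^*u_{\pm x}|\le d(i-j)$. Extending all arrays by zero, we see that the contribution of a pairing is at most
\begin{equation}\label{val}
\Sigma\big(([T_\lambda])_\lambda;\beta(a),\beta(b)\big)
\end{equation}
in absolute value.

\subsection{Combinatorial upper bounds}

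We use the generalized H\"older inequality for counting measure \cite{Fin,Fri}. Suppose that $\phi_e\ge0$ depends on the integer variables indexed by a set $I_e$, that $p_e\ge1$, and that $\sum_{e:i\in I_e}1/p_e\ge1$ for every variable $i$. Then $\sum\prod_e\phi_e\le\prod_e\|\phi_e\|_{p_e}$.

\begin{lemma}\label{L:graph}
For the skeleton of any pairing with $n$ ladders,
\[
\Sigma(h;\beta,\beta')\le(Cn)^{2n}\,\|\beta\|_2^2\,\|\beta'\|_2^2\prod_\lambda\|h_\lambda\|_{\ell^3(\Z^2)} .
\]
\end{lemma}

\begin{proof}
We first show that every cycle meets at least three ladders. Cycles alternate between exits and entrances. A cycle of length two would mean that the last pair $\{p,q\}$ of a ladder is followed by the pair $\{p+1,q+1\}$, contrary to maximality. A longer cycle meeting at most two ladders would consist of all four nodes of two ladders. The positions of these ladders would then form a finite set stable under $p\mapsto p+1$, which is impossible.

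In each component, write the labels as a base point (the label of a chosen node) plus offsets, and fix all offsets. Each $h_\lambda$ becomes a function of one or two base points, with $\ell^3$ norm at most $\|h_\lambda\|_3$. The marks of a path give a function $m\mapsto\beta^1_m\beta^2_{m+t}$, where $\beta^1,\beta^2\in\{\beta,\beta'\}$ and $t$ is the offset between the two ends. Let $\chi(t)$ be its $\ell^{3/2}$ norm.

The base point of a cycle occurs in at least three of the $h_\lambda$. That of a path occurs in at least one, and also in the function given by its marks. The H\"older inequality therefore bounds the sum over base points by $\prod_\lambda\|h_\lambda\|_3$ times one factor $\chi$ for each path.

It remains to sum over offsets. A cycle with $l$ edges gives $d^{*l}(0)\le\|d^{*l}\|_{3/2}$. A path with $l$ edges gives $\sum_td^{*l}(t)\chi(t)\le\|d^{*l}\|_{3/2}\|\chi\|_3$, where $d^{*0}$ is the unit mass at $0$. For $l\ge1$, Young's inequality with $q=l/(l-1/3)$ yields
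\[
\|d^{*l}\|_{3/2}\le\|d\|_q^l\le(Cl)^l .
\]
Young's inequality for $\ell^{4/3}*\ell^{4/3}\subset\ell^2$, applied to $\chi^{3/2}$, gives $\|\chi\|_3\le\|\beta^1\|_2\|\beta^2\|_2$. There are fewer than $2n$ edges, so the lemma follows.
\end{proof}

Now let $X,S$ be as in Theorem \ref{Key}. We may assume $\delta:=\delta(S)\le1$. Put
\[
\gamma_i=\omega_i^{5/2}+(1+i)^{-2},\qquad W=W_\gamma,
\]
so that $\gamma_i\le2$ and $\sum\gamma_i\le3$. The {\sl level} $\nu(i)\ge0$ of the cell $J_i$ is the integer with $2^{-\nu(i)}<\gamma_i\le2^{1-\nu(i)}$. At most $3\cdot2^\nu$ cells have level $\nu$. Let $S_\nu(x,y)$ be the restriction of $S$ to those $y$ that lie in a cell of level $\nu$, and realize $X=\sum_\nu X_\nu$ accordingly. A word is {\sl admissible} if it is non-empty and contains each letter $\nu$ at most $q_\nu:=(\nu+1)^2$ times.

\begin{prop}\label{P:words}
Let $0<s_2<\sigma^{-1/2}$, and let $\kappa_\w$ be complex numbers indexed by the admissible words, with $|\kappa_\w|\le s_2^{|\w|}$. For $a,b\in\R^N$,
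\[
E\Big|\sum_\w\kappa_\w\,a^TX_\w b\Big|^2\le C\delta^{1/3}\|a\|^2\sum_i\beta_i(b)^2,
\]
where $C=C(A,\sigma,s_2)$. If all words with $\kappa_\w\ne0$ end with the letter $\nu$, the last sum may be restricted to $\nu(i)=\nu$.
\end{prop}

\begin{proof}
Expand the square and use (\ref{val}). Under the last assumption of the statement, both right marks sit on exits that range over cells of level $\nu$, so $\beta(b)$ may be restricted to those cells.

Fix a skeleton with $n$ ladders, and the last letter $\nu_\lambda$ of each ladder. By admissibility,
\begin{equation}\label{quota}
\#\{\lambda:\nu_\lambda=\nu\}\le q_\nu\quad\text{for every }\nu .
\end{equation}
We drop all other constraints on the words, and sum over the lengths and the remaining letters of the ladders. Since $\Sigma$ is linear and increasing in each $h_\lambda$, this replaces $[T_\lambda]$ by $h^{\nu_\lambda}$, where
\[
h^\nu(i,j)=\1_{\nu(j)=\nu}\sum_{l\ge1}s_2^{2l}\,[S(FS)^{l-1}]_{ij}.
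\]
For $l\ge2$, (\ref{pow}) gives
\begin{equation}\label{ladder}
[S(FS)^{l-1}]_{ij}=\big\langle S^*\1_{J_i},(FS)^{l-2}FS\1_{J_j}\big\rangle\le A\sigma^{l-2}\omega_i\omega_j .
\end{equation}
Hence $h^\nu(i,j)\le C([S]_{ij}+\omega_i\omega_j)\1_{\nu(j)=\nu}$. We have $[S]_{ij}\le\sqrt2\,\omega_j$ and $\omega_j^{1/2}\le2\cdot2^{-\nu(j)/5}$. It follows that
\[
\|h^\nu\|_3^3\le C\delta\,2^{-\nu/5}.
\]
By Lemmas \ref{L:graph} and \ref{L:W}, it remains to show that
\begin{equation}\label{series}
\sum_{n\ge1}(Cn)^{3n+1}\delta^{n/3}\sum_{(\nu_\lambda)}2^{-\sum_\lambda\nu_\lambda/15}\le C'\delta^{1/3},
\end{equation}
where the inner sum runs over the $n$-tuples that satisfy (\ref{quota}). In such a tuple at most $(\nu+1)^3$ entries are at most $\nu$. The $m$th smallest entry is therefore at least $m^{1/3}-1$, and $\sum_\lambda\nu_\lambda\ge\frac34n^{4/3}-n$. Using this for half of the exponent and summing the other half freely, we bound the inner sum by $C^n2^{-n^{4/3}/40}$. This proves (\ref{series}).
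\end{proof}

\subsection{Proof of Theorem \ref{Key}}

Let $\mathcal A$ be the finite set of words, including the empty one, in which every letter $\nu$ occurs fewer than $q_\nu$ times. Let $\mathcal B_\nu$ be the set of words $\w\nu$, with $\w\in\mathcal A$, in which $\nu$ occurs exactly $q_\nu$ times. Put
\[
Q(z)=\sum_{\w\in\mathcal A}z^{|\w|}X_\w,\qquad
\mathcal E_\nu(z)=\sum_{\w\in\mathcal B_\nu}z^{|\w|}X_\w,\qquad \mathcal E=\sum_\nu\mathcal E_\nu .
\]
Appending one letter to the words of $\mathcal A$ produces each non-empty word of $\mathcal A$, and each word of $\bigcup_\nu\mathcal B_\nu$, exactly once. Thus $zQX=Q-I+\mathcal E$, that is,
\begin{equation}\label{param}
Q(z)(I-zX)=I-\mathcal E(z).
\end{equation}

Choose $s<s_1<s_2<\sigma^{-1/2}$, and let $|z|=s_1$. The words of $\mathcal B_\nu$ are admissible and have length at least $q_\nu$. Apply Proposition \ref{P:words} with $a=We_m$ and $b=W^{-1}e_{m'}$, and sum over $m,m'$. By Lemma \ref{L:W},
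\[
E\|W\mathcal E_\nu(z)W^{-1}\|_{\HS}^2\le C\delta^{1/3}\Big(\frac{s_1}{s_2}\Big)^{2q_\nu}\sum_{i:\nu(i)=\nu}\frac1{\gamma_i}
\le C\delta^{1/3}\Big(\frac{s_1}{s_2}\Big)^{2q_\nu}4^\nu .
\]
The square roots of these bounds are summable in $\nu$, so $E\|W\mathcal E(z)W^{-1}\|^2_{\HS}\le C\delta^{1/3}$. Taking $b=We_{m'}$ instead gives $E\|W(Q(z)-I)W\|_{\HS}^2\le C\delta^{1/3}$.

By Cauchy's formula, both bounds remain true with a supremum over $|z|\le s$ inside the expectation. With probability at least $1-C\delta^{1/3}$, both suprema are at most $1/2$. On this event (\ref{param}) shows that $I-zX$ is invertible, and
\[
W(I-zX)^{-1}W=\big(I-W\mathcal E(z)W^{-1}\big)^{-1}\,WQ(z)W
\]
has Hilbert--Schmidt norm at most $1+2\Tr W^2\le C_0$. Since $V^2\le W^2$, we have $\|VW^{-1}\|\le1$, and the theorem follows.\qed

\section{Convergence of the outliers}\label{S4}

Throughout this section we assume (\ref{H}), allowing $c=0$ unless stated otherwise.

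\subsection{Preliminaries: the operator $K$}

A non-negative kernel $k$, homogeneous of degree $-1$, has norm $\int_0^\infty k(1,t)t^{-1/p}dt$ on $L^p(0,\infty)$ for $1<p<\infty$ \cite[Theorem 319]{HLP}. So the kernel $c/|\xi|$ is bounded on each such $L^p(\R)$, and its norm on $L^2(\R)$ is
\[
2c\int_0^\infty(1+t^2)^{-1/2}t^{-1/2}dt=r_c .
\]
Let $F_N$ be convolution with the Fej\'er kernel on $\T$. It corresponds to $F$ under the dilation $\T_N\to\T$. For $B>0$, let $K^B$ be the operator with kernel $f\wedge B$.

\begin{lemma}\label{L:K}
Let $\alpha=1$.
\begin{itemize}
\item[\rm(1)] For $\sigma>r$ there is $A$ such that $\|(F_NK)^k\|\le A\sigma^k$ for all $k$ and all large $N$.
\item[\rm(2)] $\rho(K^B)\uparrow r$ as $B\to\infty$. Moreover $r\ge r_c$, with equality if $f=c/|\xi|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $K=K_0+K_1$, where $K_0$ has kernel $c/|\xi|$, so that $\|K_0\|\le r_c$. The operator $K_1$ is compact. Indeed, the restriction of $\theta(\xi)/|\xi|$ to a small disk has small norm, and what remains is Hilbert--Schmidt.

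Since the kernels are non-negative, $\rho(K^B)$ increases to some $r'\le r$. Let $P$ be multiplication by the indicator of a set at positive distance from $0$. Then $PK^B\to PK$ in Hilbert--Schmidt norm. The spectral radius is continuous on compact operators, so
\begin{equation}\label{PK}
\rho(PKP)=\rho(PK)\le r'.
\end{equation}
Take the set $\{\eps/T\le|x|\le\eps\}$. As $\eps\to0$ we have $\|PK_1P\|\to0$. By dilation, $PK_0P$ is equivalent to a compact self-adjoint operator that does not depend on $\eps$, and whose norm tends to $r_c$ as $T\to\infty$. Hence $r\ge r'\ge r_c$.

Next let $P_n$ be self-adjoint contractions tending strongly to $I$. For $|\lambda|>r_c$,
\[
\lambda-P_nK=(\lambda-P_nK_0)\big(I-G_n(\lambda)\big),\qquad G_n(\lambda)=(\lambda-P_nK_0)^{-1}P_nK_1 .
\]
By the Neumann series and the compactness of $K_1$, $G_n(\lambda)$ converges in norm to $G(\lambda)=(\lambda-K_0)^{-1}K_1$, uniformly on $|\lambda|\ge r_c+\eps$. For large $n$, the resolvents of $P_nK$ are therefore uniformly bounded on $|\lambda|\ge\sigma$. Taking $P_n=F_n$ and applying Cauchy's formula gives (1).

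If $r=r_c$, then (2) is proved. Otherwise the analytic Fredholm theorem shows that $I-G$ fails to be invertible at an isolated point $\lambda_0$ with $|\lambda_0|=r$. Take $P_n=\1_{|x|\ge1/n}$. On a small circle around $\lambda_0$, the inverses of $I-G_n$ are uniformly bounded for large $n$. If they existed in the whole disk for infinitely many $n$, the maximum principle would bound them at $\lambda_0$, and $I-G(\lambda_0)$ would be invertible. So $P_nK$ has spectrum near $\lambda_0$, and (\ref{PK}) gives $r'\ge r$.
\end{proof}

\subsection{High and low frequencies}

For $1\le M<L$, write
\[
\widetilde X_N=Z+H,\qquad H=H_L+H',
\]
where $Z,H_L,H'$ are independent, and their profiles are the restrictions of $S_N$ to $\{|\xi|\le M\}$, $\{M<|\xi|\le L\}$ and $\{|\xi|>L\}$. Let $S^M$ be the profile of $H$. Fix $s>0$ smaller than the radius of $\D$.

\begin{lemma}\label{L:high}
There are $A$ and $\sigma<s^{-2}$ such that $S^M$ satisfies (\ref{pow}) for all large $M$ and $N$. Moreover,
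\begin{equation}\label{small}
\limsup_{N\to\infty}\delta(S^M)\le CM^{-1/4},
\end{equation}
and, for each large $M$ and each $k\ge1$,
\begin{equation}\label{coef}
\lim_{L\to\infty}\limsup_{N\to\infty}E\|V(H^k-H_L^k)V\|_{\HS}^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=1$, (\ref{pow}) follows from $0\le S^M\le S_N$ and Lemma \ref{L:K}(1). For $\alpha<1$, (\ref{SN}) gives $\|S^M\|\le CM^{\alpha-1}+N^{\alpha-1}\|g\|_2$, which is as small as we wish.

In both cases,
\begin{equation}\label{dom}
S^M\le U_M+|g_N|,\qquad U_M(x,y)=\frac C{M+|x|+|y|}.
\end{equation}
For $U_M$ we have $\omega_i\le C(M+i)^{-1/2}$ and $[U_M]_{ij}\le C/(M+i+j)$, so $\delta(U_M)\le CM^{-1/4}$. For $|g_N|$, the Cauchy--Schwarz inequality bounds $\omega_i^2$ by a constant times the integral of $g^2$ over $\{Nx\in J_i\}\cup\{Ny\in J_i\}$. Thus $\sum\omega_i^2\le C$ and $\max_i\omega_i\to0$. Also $\sum[|g_N|]_{ij}^2\le C$ and $[|g_N|]_{ij}\le\sqrt2\,\omega_j$. Hence $\delta(|g_N|)\to0$, and (\ref{small}) follows.

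The matrix $H^k-H_L^k$ is a sum of words in $H_L,H'$ that contain $H'$. We bound each pairing by (\ref{val}) and Lemma \ref{L:graph}, with $a=Ve_m$ and $b=Ve_{m'}$. By (\ref{ladder}) and (\ref{small}), all arrays $[T_\lambda]$ are bounded in $\ell^{5/2}$. At least one ladder contains the letter $H'$; call its kernel $T$. By interpolation it suffices to show that $\sup_{i,j}[T]_{ij}\le\sqrt2\sup_j\|T\1_{J_j}\|_2$ vanishes in the double limit.

Bound the profiles in $T$ by $U_M+|g_N|$ for $H_L$ and by $U_L+|g_N|$ for $H'$, and expand. All factors are bounded on $L^2$, and $F,U_M$ are also bounded on $L^{3/2}$. In each term, the rightmost factor $U_L$ or $|g_N|$ therefore acts on a function $\phi$ that is bounded in $L^{3/2}\cap L^2$. By H\"older's inequality, for any $B>0$,
\[
\|U_L\phi\|_2\le CL^{-1/6}\|\phi\|_{3/2},\qquad
\big\||g_N|\phi\big\|_2\le BN^{-1/6}\|\phi\|_{3/2}+\|g\1_{|g|>B}\|_2\|\phi\|_2 .
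\]
Letting $N$, and then $B$ and $L$, tend to infinity proves (\ref{coef}).
\end{proof}

Both (\ref{pow}) and $\delta$ are monotone in the profile, so Theorem \ref{Key} applies to $H_L$ as well as to $H$. Let $\mathcal G$ be the event that its conclusion holds for both. For large $N$ we have $P(\mathcal G^c)\le CM^{-1/12}$, uniformly in $L$. On $\mathcal G$, the points of $\cZ(\widetilde X_N)$ in $\{|z|\le s\}$ are the zeros of
\begin{equation}\label{Delta}
\Delta_N(z)=\frac{\det(I-z\widetilde X_N)}{\det(I-zH)}=\det\Big(I-z\,V(I-zH)^{-1}V\cdot V^{-1}ZV^{-1}\Big).
\end{equation}

We turn to the low frequencies. Since $\iint_{|\xi|\le L}|g_N|\le CL\|g\1_{|\xi|\le L/N}\|_2\to0$, we have
\begin{equation}\label{loc}
S_N\to c|\xi|^{\alpha-2}\quad\text{in }L^1_{\rm loc}(\R^2).
\end{equation}
By (\ref{cov}) and (\ref{V}),
\begin{equation}\label{low}
E\|V^{-1}ZV^{-1}\|_{\HS}^2\le CM^4\iint_{|\xi|\le M}S_N,
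\end{equation}
which is bounded in $N$.

\begin{lemma}\label{L:tail}
For large $N$ and all $t>0$, $P(\rho(\widetilde X_N)\ge t)\le Ct^{-5/3}$. If $\alpha=1$ and $c=0$, then $P(\rho(X_N)>\sqrt r+\eps)\to0$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Fix a large $M$, and let $t\ge1$. The matrix $H/t$ satisfies (\ref{pow}), and its parameter $\delta$ equals $t^{-5}\delta(S^M)$. Theorem \ref{Key} and (\ref{Delta}), applied to $\widetilde X_N/t$, give
\[
P\big(\rho(\widetilde X_N)\ge t/s\big)\le Ct^{-5/3}\delta(S^M)^{1/3}+P\big(sC_0\|V^{-1}ZV^{-1}\|_{\HS}\ge t\big).
\]
The first claim follows from (\ref{small}) and (\ref{low}). If $c=0$, the right side of (\ref{low}) tends to $0$. For the second claim take $t=1$, and let $N$ and then $M$ tend to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{Out}}

Put $X_{N,L}=Z+H_L$. Its law does not depend on $M$.

\medskip\noindent{\it Step 1: fixed cutoff.} By (\ref{cov}), $X_{N,L}$ has the law of $(N^{-1}\Phi_{N,L}(i/N,j/N))_{i,j}$, where $\Phi_{N,L}$ is the stationary Gaussian field on $\R^2$ with spectral density $S_N\1_{|\xi|\le L}$. The non-zero eigenvalues of this matrix are those of the kernel $\Phi_{N,L}(\lceil Nx\rceil/N,\lceil Ny\rceil/N)$ on $[0,1]^2$.

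Build $\Phi_{N,L}$ and $\Phi_L$ from the same white noise. By (\ref{loc}) and the mean-square continuity of $\Phi_L$, the above kernel converges to $\Phi_L$ in $L^2(\Omega\times[0,1]^2)$. Non-zero eigenvalues of compact operators depend continuously on the operator, with multiplicities. Hence $\cZ(X_{N,L})\to\cZ(\mathcal X_L)$ in law.

\medskip\noindent{\it Step 2: removing the cutoff.} We claim that, for $\varphi\in C_c(\D)$ and $\eps>0$,
\begin{equation}\label{close}
\lim_{L\to\infty}\limsup_{N\to\infty}P\big(|\cZ(\widetilde X_N)(\varphi)-\cZ(X_{N,L})(\varphi)|>\eps\big)=0 .
\end{equation}
Choose $s$ so that $\varphi$ is supported in $\{|z|<s\}$. Given $\eta>0$, choose $M$ and then $C_1$ so that, for large $N$, the event $\mathcal G\cap\{\|V^{-1}ZV^{-1}\|_{\HS}\le C_1\}$ has probability at least $1-\eta$. We work on this event. Define $\Delta_{N,L}$ as in (\ref{Delta}), with $H_L$ in place of $H$. For the trace norm one has \cite[Chapter 3]{Sim}
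\[
|\det(I+A)|\le e^{\|A\|_1},\qquad|\det(I+A)-\det(I+A')|\le\|A-A'\|_1e^{1+\|A\|_1+\|A'\|_1}.
\]
So $\Delta_N$ and $\Delta_{N,L}$ belong to the set of holomorphic functions on $\{|z|<s\}$ that equal $1$ at $0$ and are bounded by $e^{sC_0C_1}$. This set is compact for locally uniform convergence. By Hurwitz's theorem, the sum of $\varphi$ over the zeros is continuous on it, hence uniformly continuous.

The functions $V(I-zH)^{-1}V$ and $V(I-zH_L)^{-1}V$ are bounded by $C_0$ in Hilbert--Schmidt norm. By (\ref{coef}), the differences of their Taylor coefficients vanish in probability in the double limit. The two functions are therefore locally uniformly close, and so are $\Delta_N$ and $\Delta_{N,L}$. Since $\eta$ is arbitrary, (\ref{close}) follows.

\medskip\noindent{\it Step 3: conclusion.} Metrize the vague topology by a complete metric $\sum_j2^{-j}(1\wedge|\mu(\varphi_j)-\mu'(\varphi_j)|)$, and let $d_P$ be the associated Prokhorov distance between laws, which is also complete. Steps 1 and 2 give
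\[
\lim_{L\to\infty}\limsup_{N\to\infty}d_P\big(\cZ(\widetilde X_N),\cZ(\mathcal X_L)\big)=0 .
\]
Both families are thus Cauchy, with the same limit on $\D$. For the particular density $f=c|\xi|^{\alpha-2}$ we have $\D=\D_*$, so $\cZ(\mathcal X_L)$ converges on $\D_*$. By Lemma \ref{L:tail}, the limit has no point at the origin.\qed

\subsection{The limit is not degenerate}

The radius of the largest centered open disk free of points is a continuous function of a point measure. Theorem \ref{Out} therefore gives, in law,
\begin{equation}\label{rad}
\rho(\widetilde X_N)\to\Lambda_{\alpha,c}\quad(\alpha<1),\qquad
\max\big(\sqrt r,\rho(X_N)\big)\to\max\big(\sqrt r,\Lambda_{1,c}\big)\quad(\alpha=1).
\end{equation}

\begin{prop}\label{P:nondeg}
Let $c>0$. For each small $\tau>0$, with positive probability $\cZ_{\alpha,c}$ has exactly one point in $\{|z|<\tau\}$. In particular, $\Lambda_{\alpha,c}$ has unbounded support. Moreover $\Lambda_{\alpha,c}>0$ almost surely.
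\end{prop}

\begin{proof}
We may take $f=c|\xi|^{\alpha-2}$. Then $S_N\ge c$ on $[-1/2,1/2]^2$. The profile $c\1_{[-1/2,1/2]^2}$ is that of $\sqrt c\,P_0^{1/2}GP_0^{1/2}$, where $G$ has i.i.d.\ standard real Gaussian entries and $P_0=\int_{-1/2}^{1/2}u_xu_x^*dx$. We have $1\ge\|P_0\|\ge u_0^*P_0u_0\ge4/\pi^2$. If $\phi$ is a real unit top eigenvector of $P_0$, we can thus write
\[
Z=\mu\zeta\,\phi\phi^T+Z',\qquad\mu=\sqrt c\,\|P_0\|,
\]
where $\zeta=\phi^TG\phi$ is standard Gaussian and independent of $(Z',H)$.

Since $\phi\phi^T$ has rank one, $\Delta_N=\Delta^0+\zeta\Delta^1$, where $\Delta^0,\Delta^1$ depend only on $(Z',H)$. By (\ref{low}), both $\mu\|V^{-1}\phi\|^2$ and $E\|V^{-1}Z'V^{-1}\|^2_{\HS}$ are bounded. Fix a large $M$ and evaluate (\ref{Delta}) at $\zeta=0$ and $\zeta=1$. This shows that $|\Delta^0|,|\Delta^1|\le C$ on $\{|z|\le s\}$, on an event of probability at least $1/2$ that is independent of $\zeta$. As $\Delta_N(0)=1$ and $\Delta_N'(0)=-\Tr Z$, on that event
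\[
|\Delta_N(z)+\mu\zeta z|\le C+C|\zeta||z|^2 .
\]
For small $\tau$ and $\zeta\ge\zeta_0(\tau)$, Rouch\'e's theorem shows that $\Delta_N$ has exactly one zero in $\{|z|<\tau\}$, and that it lies in $\{|z|\le\tau/2\}$. This property defines a closed set of point measures, and its probability is bounded below uniformly in $N$. The first claim follows.

Since $\Lambda_{1,c}\ge\sqrt{r_c}$, it remains to prove positivity for $\alpha<1$. Write $X=\widetilde X_N$, and fix an integer $q>1/(1-\alpha)$. We have
\[
E[XX^T]=E[X^TX]=\int m(x)u_xu_x^*\,dx,\qquad 0\le m(x)\le C|x|^{\alpha-1}.
\]
The part $|x|\le1$ of the integral has bounded trace. By Jensen's inequality, the rest has Schatten $q$-norm at most $\|m\1_{|x|>1}\|_q\le C$. For centered Gaussian matrices, the non-commutative Khintchine inequality \cite{LP} states that
\[
E\Tr(XX^T)^q\le C_q\big(\Tr(E[XX^T])^q+\Tr(E[X^TX])^q\big).
\]
So $\Tr(XX^T)^q$ is tight. By Weyl's inequality, $|\Tr X^{2q+1}|\le\rho(X)\Tr(XX^T)^q$.

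Given $(Z',H)$, the variable $\Tr X^{2q+1}$ is a polynomial in $\zeta$ with leading term $(\mu\zeta)^{2q+1}$. Factoring it gives $P(|\Tr X^{2q+1}|\le\eps)\le C\eps^{1/(2q+1)}$. Hence $1/\rho(X)$ is tight, and (\ref{rad}) gives $\Lambda_{\alpha,c}>0$.
\end{proof}

\section{The lower bound and proof of Theorem \ref{Main}}\label{S5}

\subsection{Growth of the powers}

We use Anderson's inequality \cite{And} in the following form. A Gaussian vector with any mean and with covariance at least $\Gamma$ lies in a given symmetric convex set with probability no larger than a centered Gaussian vector with covariance $\Gamma$ does.

\begin{prop}\label{P:lower}
Assume (\ref{flat}), and let $B\ge f_0$. For every $\eps\in(0,1/2)$,
\[
P\big(\rho(X_N)^2\ge(1-2\eps)\rho(K^B)\big)\to1 .
\]
\end{prop}

\begin{proof}
Write $X=X_N$, $\varrho=\rho(K^B)\geq f_0$ and $f_x(y)=f(x,y)\wedge B$. By the Krein--Rutman theorem there is $\psi\ge0$ with $K^B\psi=\varrho\psi$ and $\int\psi=1$. It satisfies $f_0\le\varrho\psi\le B$, and by symmetrization we may take it even.

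For $v\in\C^N$ put $\hat v(y)=\sum_mv(m)e^{-2\pi\ii my}$. For a bounded $\phi\ge0$ on $\T$, define the Toeplitz matrix $\mathsf T(\phi)$ by $v^*\mathsf T(\phi)v=\int\phi|\hat v|^2$. It is real if $\phi$ is even, and
\[
\|\mathsf T(\phi)\|\le\|\phi\|_\infty,\qquad \Tr\mathsf T(\phi)\mathsf T(\phi')=N\langle\phi,F_N\phi'\rangle .
\]
Let $k=\lceil\log^2N\rceil$ and $v_j=X^je_1$, and define the even functions
\[
t_j(x)=\min_{\kappa\in\C^j}\int f_x(y)\Big|\hat v_j(y)-\sum_{i<j}\kappa_i\hat v_i(y)\Big|^2dy .
\]

\noindent{\it Step 1: the conditional covariance.} Each $v_i$ is known before $Xv_i$ is revealed. Conditioning on $v_0,\dots,v_j$ therefore amounts to imposing the linear constraints $Xv_i=v_{i+1}$, $i<j$, with the $v_i$ regarded as deterministic. In particular $v_{j+1}$ is conditionally Gaussian. For deterministic real vectors $v_i,a,a_i$,
\begin{align*}
{\rm Var}\Big(a^TXv_j-\sum_{i<j}a_i^TXv_i\Big)
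&=\frac1N\iint f(x,y)\Big|\overline{\hat a(x)}\hat v_j(y)-\sum_{i<j}\overline{\hat a_i(x)}\hat v_i(y)\Big|^2dx\,dy\\
&\ge\frac1N\int|\hat a|^2t_j .
\end{align*}
Minimizing over the $a_i$ shows that the conditional covariance of $v_{j+1}$ is at least $N^{-1}\mathsf T(t_j)$.

\medskip\noindent{\it Step 2: iteration.} Put
\[
\lambda_j=\frac{f_0}{\|\psi\|_\infty}\big((1-\eps)\varrho\big)^j,\qquad O_j=\{x\in\T:t_j(x)\ge\lambda_j\psi(x)\}.
\]
Then $O_0=\T$. Let $\eta>0$ be small. Condition on $v_0,\dots,v_j$, where $j<k$, and suppose that $|O_j|\ge1-\eta$.

For fixed $x$ we have $t_{j+1}(x)=\|\Pi\,\mathsf T(f_x)^{1/2}v_{j+1}\|^2$, where $\Pi$ is an orthogonal projection of corank at most $j+1$, determined by the conditioning. By Step 1 and Anderson's inequality, $t_{j+1}(x)/\lambda_j$ stochastically dominates
\[
N^{-1}\big\|\Pi\,\mathsf T(f_x)^{1/2}\mathsf T(\psi\1_{O_j})^{1/2}\zeta\big\|^2,
\]
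where $\zeta$ is a standard Gaussian vector in $\R^N$. This quadratic form has variance at most $C/N$. Its mean is at least
\[
\langle f_x,F_N(\psi\1_{O_j})\rangle-\frac{Ck}N\ge\varrho\psi(x)-B\|F_N\psi-\psi\|_1-B\|\psi\|_\infty\eta-\frac{Ck}N .
\]
As $\varrho\psi\ge f_0$, the right side exceeds $(1-\eps/2)\varrho\psi(x)$ if $\eta$ is small and $N$ is large. By Chebyshev's inequality, $x\notin O_{j+1}$ has conditional probability at most $C/N$. By Fubini's theorem and Markov's inequality, $|O_{j+1}|<1-\eta$ has conditional probability at most $C/(\eta N)$.

Summing over $j<k$, we find that $O_k$ is non-empty with probability tending to one. Since $t_k\le B\|v_k\|^2$, on that event
\begin{equation}\label{growth}
\|X^ke_1\|^2\ge C^{-1}\big((1-\eps)\varrho\big)^k .
\end{equation}

\noindent{\it Step 3: from powers to eigenvalues.} Given all other entries, $X_{ij}$ is Gaussian with variance at least $f_0/N$, by (\ref{flat}). As a function of $X_{ij}$, $p=\Tr X^{k+1}$ is a polynomial of degree at most $k+1$, with derivative $p'=(k+1)(X^k)_{ji}$. The inequality $|p'|>N^4|p|$ forces $p$ to be non-constant and $X_{ij}$ to lie within $(k+1)N^{-4}$ of one of its roots. This has probability at most $Ck^2N^{-7/2}$.

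By a union bound over $i,j$, with probability tending to one every entry of $X^k$ has modulus at most $N^4|\Tr X^{k+1}|\le N^5\rho(X)^{k+1}$. Together with (\ref{growth}), this gives
\[
\rho(X)^{2k+2}\ge C^{-1}N^{-11}\big((1-\eps)\varrho\big)^k .
\]
Since $k/\log N\to\infty$, the proposition follows.
\end{proof}

\subsection{Proofs of Theorem \ref{Main} and Corollary \ref{Cauchy}}

\begin{proof}[Proof of Theorem \ref{Main}]
In cases (i) and (ii), Proposition \ref{P:lower} and Lemma \ref{L:K}(2) show that $\max(\sqrt r,\rho(X_N))-\rho(X_N)\to0$ in probability. Then (i) follows from Lemma \ref{L:tail}, and (ii) follows from (\ref{rad}). Part (iii) is contained in (\ref{rad}).

The variable $\Lambda_{\alpha,c}$ is finite by Theorem \ref{Out}. It is positive and has unbounded support by Proposition \ref{P:nondeg}. The tail bound in Lemma \ref{L:tail} gives uniform integrability, and hence the convergence of the expectations.
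\end{proof}

\begin{proof}[Proof of Corollary \ref{Cauchy}]
We have
\begin{equation}\label{mix}
R(a,b)=\frac1{\Gamma(\alpha/2)}\int_0^\infty e^{-ta^2}e^{-tb^2}\,t^{\alpha/2-1}e^{-t}\,dt .
\end{equation}
So $f$ is a mixture of products of strictly positive theta functions, and (\ref{flat}) holds. If $\alpha>1$, then $R$ is square summable.

Let $\alpha\le1$. On $\R^2$, the Fourier transform of $c|\xi|^{\alpha-2}$ is $(a^2+b^2)^{-\alpha/2}$ for the stated value of $c$. Multiplying by a smooth cutoff equal to one near the origin changes this transform by a term that decays rapidly at infinity. Since $R(a,b)-(a^2+b^2)^{-\alpha/2}$ is square summable off the origin, (\ref{H}) holds with $\theta=0$.

It remains to show that $r\le r_1$ when $\alpha=1$, in which case $c=1$. By (\ref{mix}), the matrix $(R(a,b))$ has the same norm as the Gram operator on $L^2((\pi t)^{-1/2}dt)$ with kernel
\[
e^{-\tau/2}\sum_{a\in\Z}e^{-\tau a^2},\qquad\tau=t+t'.
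\]
By Poisson summation and the inequality $e^{-x}\le1/x$, this kernel equals
\[
e^{-\tau/2}\sqrt{\pi/\tau}\sum_{n\in\Z}e^{-\pi^2n^2/\tau}\le e^{-\tau/2}(1+\tau/3)\sqrt{\pi/\tau}\le\sqrt{\pi/\tau}.
\]
The right side is the Gram kernel obtained in the same way from $(x^2+y^2)^{-1/2}$ on $L^2(\R)$, whose norm is $r_1$. Hence $r=r_1$, and Theorems \ref{Main} and \ref{Out} give the remaining claims.
\end{proof}

\end{document}
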